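# The Gaussian completely monotone and McKean inequalities up to order seven for log-concave measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the first five time derivatives of entropy along the heat flow alternate in sign for log-concave measures in every dimension. We extend this to seven derivatives and obtain the sharp Gaussian lower bound at each order, with its equality cases. We also show that in high dimension log-concavity cannot be dropped at any order $m\ge3$. In particular, Fisher information need not be convex along the heat flow.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R^d$, let $f_t$ be the density of $\mu*N(0,tI)$, and put $H(t)=\int f_t\log f_t$. The Gaussian completely monotone conjecture of Cheng and Geng [CG] asserted that
$$(-1)^mH^{(m)}(t)\ge0\qquad\text{for all }t>0.\tag{GCM$_m$}$$
McKean's conjecture [McK] is the stronger assertion that Gaussians minimize the left side under a variance constraint.

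### Previous results

For **log-concave** $\mu$, the following was known.

- Wang [W1] proved (GCM$_m$) for $m\le5$ in every dimension. To our knowledge, order six was open even for $d=1$.
- McKean's bound holds for $m\le3$ in every dimension (Toscani [T]; see also [W2]). It holds for $m\le5$ when $d=1$ (Zhang, Anantharam and Geng [ZAG]).
- Gu and Sellke [GS] showed that (GCM$_m$) fails at some order, necessarily at least six. Zou, Fan, Gao and Wang [Z2] gave explicit counterexamples for all sufficiently large $m$.

For **general** $\mu$, (GCM$_m$) holds for $m\le2$ [Co], for $m\le4$ when $d=1$ [CG], and for $m=3$ when $d\le4$ [GYG]. It fails for $m=5$ and $d=1$ [GS]. The Fisher information $-2H'$ need not be log-convex when $d\ge2$ [Z1]. Its convexity in all dimensions, which is (GCM$_3$), was left open in [Z1].

### New results

**Theorem 1.** *Let $\mu$ be a log-concave probability measure on $\mathbb R^d$ with covariance matrix $\Sigma$. For $1\le m\le7$ and $t>0$,*
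$$(-1)^mH^{(m)}(t)\ \ge\ \frac{(m-1)!}{2}\operatorname{tr}\big[(\Sigma+tI)^{-m}\big].\tag{1}$$
*For each such $m$ and $t$, equality holds if and only if $\mu$ is Gaussian, possibly degenerate.*

The paper [W1] uses noise variance $2t$. In that normalization, if $\operatorname{tr}\Sigma\le d\sigma^2$, Theorem 1 and Jensen's inequality give
$$(-1)^m\frac{d^m}{dt^m}\big[H(2t)\big]\ge\frac{d\,2^{m-1}(m-1)!}{(\sigma^2+2t)^m},\qquad m\le7.$$
This is McKean's inequality. The signs at orders six and seven are new in every dimension. The sharp bound is also new at orders four and five for $d\ge2$. The first order at which a log-concave counterexample exists is therefore at least eight; we do not determine it.

**Theorem 2.** *For every sufficiently large $d$ there is a finitely supported probability measure on $\mathbb R^d$ for which (GCM$_m$) fails for every $m\ge3$.*

Thus (GCM$_m$) holds for all measures in all dimensions exactly when $m\le2$.

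To prove Theorem 1, we write the seventh derivative as a sum over 32 graphs. We then decompose it into nonnegative terms, with coefficients independent of $d$. The lower orders follow by integration in time. The computation is exact and is displayed in full.

We use several earlier ideas. The recursion (3) below is that of Ledoux's iterated gradients [L]. Related combinatorial formulas appear in [N] and [MPS]. Tensor diagrams were used for this problem in [W1], and sums of squares in [CG, ZAG, GYG].

## 2. Differentiation and integration by parts

Throughout, $\mu$ has finite moments of all orders. This holds for log-concave measures and for finitely supported measures. Write $f=f_t=e^{-V}$ and $\mathbb E\Phi=\int\Phi f$. Subscripts on $V$ denote spatial derivatives, and repeated indices are summed. Set
$$K=\nabla^2V,\quad a=\nabla^3V,\quad b=\nabla^4V,\quad c=\nabla^5V,\quad e=\nabla^6V.$$
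If $\mu$ is log-concave, then $K\succeq0$ by Prékopa's theorem.

### Regularity

Let $\mathcal A$ be the algebra of polynomials in the spatial derivatives of $V$ of order at least one. The *weight* of a monomial is its total number of derivatives.

Let $\xi\sim\mu$ and let $Z$ be an independent standard Gaussian vector. Up to sign, $\partial^\alpha f/f$ is $t^{-|\alpha|/2}$ times the conditional expectation of a Hermite polynomial of $Z$ given $\xi+\sqrt tZ$. The derivatives of $V$ are polynomials in these ratios. Jensen's and Hölder's inequalities therefore give
$$\mathbb E|\Phi|\le C_\Phi\,t^{-k/2}\qquad\text{for }\Phi\in\mathcal A\text{ of weight }k.\tag{2}$$
Hence $\Phi f\in W^{1,1}$ for every $\Phi\in\mathcal A$, and integration by parts in $\mathcal A$ produces no boundary terms.

Since $\partial_tV=\frac12\Delta V-\frac12|\nabla V|^2$, we also have $\partial_t(\Phi f)\in\mathcal Af$. By (2) and Fubini's theorem, $\mathbb E\Phi$ is smooth in $t$ and can be differentiated under the integral.

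Finally, $|V|\le C(1+|x|^2)$ locally uniformly in $t$. The same argument thus gives de Bruijn's identity
$$H'=-\tfrac12\mathbb E|\nabla V|^2=-\tfrac12\mathbb E\operatorname{tr}K.$$

### The recursion

We have $\frac d{dt}\mathbb E\Phi=\mathbb E[\partial_t\Phi+\frac12\Delta\Phi]$ and $\mathbb E[\Delta\Phi-\nabla V\cdot\nabla\Phi]=0$. Hence $-\frac d{dt}\mathbb E\Phi=\mathbb E\mathcal L\Phi$, where
$$\mathcal L=-\partial_t+\tfrac12\Delta-\nabla V\cdot\nabla.$$
It follows that
$$(-1)^mH^{(m)}=\tfrac12\mathbb EP_m,\qquad P_1=\operatorname{tr}K,\qquad P_{m+1}=\mathcal LP_m.\tag{3}$$
For a list of indices $I$, direct differentiation gives
$$\mathcal LV_I=\frac12\sum_{\varnothing\ne J\subsetneq I}V_{Jk}V_{(I\setminus J)k},\qquad
\mathcal L(\Phi\Psi)=\Phi\,\mathcal L\Psi+\Psi\,\mathcal L\Phi+\nabla\Phi\cdot\nabla\Psi.\tag{4}$$
In particular $P_2=|K|^2$. The polynomial $P_m$ has weight $2m$, so (2) yields
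$$H^{(m)}(t)\to0\quad\text{as }t\to\infty,\qquad m\ge1.\tag{5}$$

### An integration by parts rule

Let $\delta_p=-\partial_p+V_p$ be the adjoint of $\partial_p$ in $L^2(f)$. These operators commute. For a list of indices $I$, write $\delta_I$ for their product.

**Lemma 3.** *For $w,\varphi,\psi\in\mathcal A$ and lists $I,J$,*
$$\mathbb E[w\,\delta_I\varphi\,\delta_J\psi]=\mathbb E\Big[\partial_y^I\partial_z^J\big\{w(x+y+z)\,\varphi(x+z)\,\psi(x+y)\exp\Omega\big\}\Big|_{y=z=0}\Big],$$
*where $\Omega=V(x+y+z)-V(x+y)-V(x+z)+V(x)$.*

*Proof.* We have $\delta_I\varphi=(-1)^{|I|}f^{-1}\partial_I(f\varphi)$. For smooth compactly supported $w$, the left side is therefore
$$\partial_y^I\partial_z^J\Big|_{y=z=0}\int\frac{w(x)\,(f\varphi)(x-y)\,(f\psi)(x-z)}{f(x)}\,dx.$$
Substitute $x\mapsto x+y+z$ to get the right side. For $w\in\mathcal A$, multiply $w$ by a cutoff $\chi(x/n)$ and let $n\to\infty$, using (2). ∎

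In words, each index of $I$ differentiates one of $w,\psi,\exp\Omega$, and each index of $J$ differentiates one of $w,\varphi,\exp\Omega$. A derivative of $\exp\Omega$ of positive order vanishes at the origin unless it involves both lists. The derivatives we need are
$$(p;r):\ K_{pr},\qquad (pq;r):\ a_{pqr},\qquad (pq;rs):\ b_{pqrs}+K_{pr}K_{qs}+K_{ps}K_{qr}.\tag{6}$$
Two special cases, the second for symmetric $\varphi_{pq}$, are
$$\mathbb E[\delta_p\varphi_p\,\delta_r\psi_r]=\mathbb E[\partial_r\varphi_p\,\partial_p\psi_r+K_{pr}\varphi_p\psi_r],\tag{7}$$
$$\mathbb E[\delta_p\delta_q\varphi_{pq}\,\delta_r\psi_r]=\mathbb E[\partial_r\varphi_{pq}\,\partial_{pq}\psi_r+2K_{pr}\varphi_{pq}\,\partial_q\psi_r+a_{pqr}\varphi_{pq}\psi_r].\tag{8}$$

## 3. The seventh derivative as a sum over graphs

Graphs may have loops and multiple edges, but have no isolated vertices. A graph $\mathcal G$ defines a scalar $[\mathcal G]$: place $\nabla^kV$ at each vertex of degree $k$ and contract along the edges. Automorphisms act on half-edges, so they may permute parallel edges.

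We use Crapo's invariant $\beta$ [Cr]. For graphs with at least two edges it has the following standard properties.

- It vanishes unless the graph is a *block*, meaning connected, loopless and without a cut vertex.
- It equals $1$ for the double edge.
- If an edge $\varepsilon$ is neither a loop nor a bridge, then $\beta(\mathcal G)=\beta(\mathcal G\setminus\varepsilon)+\beta(\mathcal G/\varepsilon)$.

Consequently, subdividing or duplicating an edge of such a block preserves $\beta$, and the tetrahedron has $\beta=2$.

**Proposition 4.** *For $n\ge2$,*
$$P_n=2\,n!\sum_{\mathcal G}\frac{\beta(\mathcal G)}{|\operatorname{Aut}\mathcal G|}\,[\mathcal G],$$
*where the sum runs over isomorphism classes of blocks with $n$ edges.*

*Proof.* Take $n$ labelled, oriented edges. A partition $\pi$ of their $2n$ half-edges defines a graph whose vertices are the parts of $\pi$. Each $\mathcal G$ arises from $2^nn!/|\operatorname{Aut}\mathcal G|$ partitions. The claim is therefore
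$$P_n=2^{1-n}\sum_\pi\beta(\pi)[\pi].$$
This holds for $n=2$. Assume it for $n$.

By (4), $\mathcal L$ either joins an ordered pair of distinct vertices by a new edge $\varepsilon$, or splits a vertex into an ordered pair of nonempty parts joined by $\varepsilon$. Each operation has coefficient $\frac12$.

Consider a partition $\pi'$ for $n+1$ edges, with last edge $\varepsilon$. If $\varepsilon$ is a loop or has an endpoint of degree one, then $\pi'$ does not arise, and $\beta(\pi')=0$. Otherwise its coefficient is
$$2^{-n}\big(\beta(\pi'\setminus\varepsilon)+\beta(\pi'/\varepsilon)\big).$$
If $\varepsilon$ is not a bridge, this is $2^{-n}\beta(\pi')$. If $\varepsilon$ is a bridge, there are edges on both sides of it, and all three invariants vanish. ∎

### Notation for contractions

A factor $\lambda_i$ means that $K$ is applied to the index $i$. For example, $\lambda_ia_{ijk}=K_{im}a_{mjk}$. In an orthonormal eigenbasis of $K$ at a given point, this is multiplication by the eigenvalue $\lambda_i$. Derivatives always act on the smooth tensor $K$, never on eigenvalues or eigenvectors. In a graph, a factor $\lambda_i$ subdivides the edge $i$.

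Put
$$g_{ij|kl}=a_{ijm}a_{mkl},\qquad \hat g_{ij|kl}=a_{ijm}K_{mn}a_{nkl},\qquad U_{ijk}=a_{imn}b_{mnjk}.$$
For a tensor with five indices $i,j,k,l,p$, write $v_{ij}=a_{ijm}b_{mklp}$. In general, the two displayed indices of $v$ go on $a$ and the other three go on $b$.

Each symbol in the next table denotes the **expectation** of the corresponding expression, summed over all indices.

| Symbols | Expressions |
|---|---|
| $x_0,\ x_1$ | $V_{ijklpqr}^2,\quad \lambda_ie_{ijklpq}^2$ |
| $x_2,\ x_3,\ x_4$ | $a_{ijm}c_{mklpq}e_{ijklpq},\quad b_{ijkm}b_{mlpq}e_{ijklpq},\quad b_{ijkl}c_{ijpqr}c_{klpqr}$ |
| $C_2,\ C_{11}$ | $(\lambda_i^2,\ \lambda_i\lambda_j)\,c_{ijklp}^2$ |
| $X_1,\ X_2,\ X_3$ | $(\lambda_m,\ \lambda_i,\ \lambda_k)\,a_{ijm}b_{mklp}c_{ijklp}$ |
| $B,\ Y$ | $\lambda_ib_{ijkl}b_{klpq}b_{pqij},\quad a_{ijm}a_{mkn}a_{nlp}c_{ijklp}$ |
| $W_0,\ W_1,\ W_2,\ W_3$ | $v_{ij}v_{kl},\quad U_{ijk}^2,\quad v_{ij}v_{ik},\quad v_{ij}^2$ |
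| $Q_3,\ Q_{21},\ Q_{111}$ | $(\lambda_i^3,\ \lambda_i^2\lambda_j,\ \lambda_i\lambda_j\lambda_k)\,b_{ijkl}^2$ |
| $M_1,\dots,M_5$ | $(\lambda_m^2,\ \lambda_m\lambda_i,\ \lambda_i^2,\ \lambda_i\lambda_j,\ \lambda_i\lambda_k)\,a_{ijm}a_{mkl}b_{ijkl}$ |
| $N_1,\ N_2,\ T$ | $\hat g_{ij\vert kl}\,g_{ij\vert kl},\quad \lambda_ig_{ij\vert kl}^2,\quad \lambda_ig_{ij\vert kl}\,g_{ik\vert jl}$ |
| $S_4,\ S_{31},\ S_{22},\ S_{211}$ | $(\lambda_i^4,\ \lambda_i^3\lambda_j,\ \lambda_i^2\lambda_j^2,\ \lambda_i^2\lambda_j\lambda_k)\,a_{ijk}^2$ |

### Enumeration

The 7-cycle contributes $720\operatorname{tr}K^7$ to $P_7$. Every other block is a subdivision of a unique *core*, that is, a block of minimum degree at least three.

Consider a core with $k$ edges. By orbit counting, its subdivisions contribute $10080\,\beta/|\operatorname{Aut}|$ times its contraction, weighted by the sum of all monomials of degree $7-k$ in the $\lambda$'s of its edges.

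A core with at most seven edges has at most four vertices. Its underlying simple graph is an edge, a triangle, a 4-cycle, a diamond (a tetrahedron minus an edge), or a tetrahedron. This gives the following complete list, where tuples are edge multiplicities.

| Core | Automorphisms | $\beta$ | Contribution to $\mathbb EP_7$ |
|---|---:|---:|---|
| 7-fold edge | $2\cdot7!$ | 1 | $x_0$ |
| 6-fold edge | $2\cdot6!$ | 1 | $7\cdot6x_1$ |
| 5-fold edge | $2\cdot5!$ | 1 | $42(5C_2+10C_{11})$ |
| 4-fold edge | $2\cdot4!$ | 1 | $210(4Q_3+12Q_{21}+4Q_{111})$ |
| 3-fold edge | $2\cdot3!$ | 1 | $840(3S_4+6S_{31}+3S_{22}+3S_{211})$ |
| triangle $(1,2,2)$ | 8 | 1 | $1260(M_1+4M_2+4M_3+2M_4+4M_5)$ |
| triangle $(1,2,3)$ | 12 | 1 | $840(X_1+2X_2+3X_3)$ |
| triangle $(2,2,2)$ | 48 | 1 | $210\cdot6B$ |
| triangle $(1,2,4)$ | 48 | 1 | $210x_2$ |
| triangle $(1,3,3)$ | 72 | 1 | $140x_3$ |
| triangle $(2,2,3)$ | 48 | 1 | $210x_4$ |
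| 4-cycle $(1,2,1,2)$ | 16 | 1 | $630(2N_1+4N_2)$ |
| 4-cycle $(1,2,2,2)$ | 16 | 1 | $630W_1$ |
| 4-cycle $(1,2,1,3)$ | 24 | 1 | $420W_3$ |
| diamond with degrees $3,3,3,5$ | 8 | 1 | $1260Y$ |
| diamond with degrees $3,3,4,4$ | 8 | 1 | $1260W_0$ |
| tetrahedron | 24 | 2 | $840\cdot6T$ |
| tetrahedron, one edge doubled | 8 | 2 | $2520W_2$ |

The last column sums to $\mathbb EP_7-720\,\mathbb E\operatorname{tr}K^7$.

## 4. Inner products

For tensor fields of equal rank, let $\langle\Phi,\Psi\rangle$ be the expectation of their full contraction. Let
$$\langle\Phi,\Psi\rangle_K=\mathbb E[K_{ii'}\Phi_{ij\cdots}\Psi_{i'j\cdots}].$$
Both forms are positive semidefinite when $\mu$ is log-concave. The identities in this section do not require log-concavity.

When $\partial_{pq}$ acts on a product of three factors, we list the terms in the order $11,22,33,12,13,23$, according to the factors differentiated.

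### 4.1. Rank three

Besides $U$, we use the fields
$$A_{ijk}=\delta_p\delta_qc_{pqijk},\qquad G_{ijk}=\delta_p(\lambda_ib_{pijk}),\qquad J_{ijk}=\delta_pg_{pi|jk},$$
$$F_{ijk}=K_{im}K_{mn}a_{njk},\qquad F'_{ijk}=K_{jm}K_{kn}a_{imn}.$$
All are symmetric in $j,k$, and $A$ is fully symmetric. Put $\Phi^\tau_{ijk}=\Phi_{jik}$, and let $\operatorname{Sym}$ average over permutations of the indices. For these fields,
$$3\langle\operatorname{Sym}\Phi,\operatorname{Sym}\Psi\rangle=\langle\Phi,\Psi\rangle+2\langle\Phi,\Psi^\tau\rangle.\tag{9}$$

The products with $A$ are
$$\begin{aligned}
\langle A,A\rangle&=x_0+4x_1+4x_2+(x_4+2C_{11}),\\
\langle A,G\rangle&=(x_1+2x_2+x_3)+2(C_{11}+X_3)+X_3,\\
\langle A,J\rangle&=(2x_2+2x_3)+2(X_2+X_3)+Y,\\
\langle A,U\rangle&=x_2+3x_4,\\
\langle A,F\rangle&=X_1+X_3+C_2+2Y+2X_1+2X_2,\\
\langle A,F'\rangle&=X_2+X_2+C_{11}+2Y+2X_3+2X_3.
\end{aligned}\tag{10}$$
The first line is Lemma 3, with terms grouped by whether $\exp\Omega$ receives zero, two, three or four derivatives. The next two lines list the three terms of (8). The last three use $\langle A,\Phi\rangle=\mathbb E[c_{pqijk}\partial_{pq}\Phi_{ijk}]$.

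For the remaining products, the product rule gives
$$\begin{aligned}
\partial_r(\lambda_ib_{pijk})&=\lambda_ic_{rpijk}+v_{ri},\\
\partial_rg_{pi|jk}&=v_{pi}+v_{jk},\\
\partial_pU_{ijk}&=b_{pimn}b_{mnjk}+a_{imn}c_{mnjkp},\\
\partial_pF_{ijk}&=\lambda_i^2b_{pijk}+\hat g_{pi|jk}+\lambda_ig_{pi|jk},\\
\partial_pF'_{ijk}&=\lambda_j\lambda_kb_{pijk}+\lambda_kg_{pj|ik}+\lambda_jg_{pk|ij}.
\end{aligned}$$
Two $v$'s contract to $W_3$, $W_2$ or $W_0$ according as their displayed pairs share two, one or no indices. The contraction of $\lambda_ic$ with a $v$ is $X_2$ if $i$ belongs to its displayed pair, and $X_3$ otherwise.

In the next table, the first three rows follow from (7). The following six use $\mathbb E[\psi\,\delta_p\varphi]=\mathbb E[\varphi\,\partial_p\psi]$. The last six are direct contractions.

**Table 1.**

| $\Phi,\Psi$ | $\langle\Phi,\Psi\rangle$ | $\langle\Phi,\Psi^\tau\rangle$ |
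|---|---|---|
| $G,G$ | $C_2+2X_2+W_2+Q_{21}$ | $C_{11}+2X_3+W_0+Q_{111}$ |
| $G,J$ | $X_2+X_3+W_0+W_3+M_4$ | $X_2+X_3+2W_2+M_5$ |
| $J,J$ | $2W_0+W_2+W_3+N_2$ | $W_0+3W_2+T$ |
| $G,U$ | $B+X_1$ | $B+X_3$ |
| $G,F$ | $Q_3+M_2+M_3$ | $Q_{21}+M_2+M_5$ |
| $G,F'$ | $Q_{111}+2M_4$ | $Q_{21}+M_3+M_5$ |
| $J,U$ | $W_1+Y$ | $W_2+Y$ |
| $J,F$ | $M_3+N_1+N_2$ | $M_3+2T$ |
| $J,F'$ | $M_4+2T$ | $M_5+N_2+T$ |
| $U,U$ | $W_1$ | $W_0$ |
| $U,F$ | $M_1$ | $M_3$ |
| $U,F'$ | $M_4$ | $M_2$ |
| $F,F$ | $S_4$ | $S_{22}$ |
| $F,F'$ | $S_{211}$ | $S_{31}$ |
| $F',F'$ | $S_{22}$ | $S_{211}$ |

### 4.2. Rank four

Write $(\delta c)_{ijkl}=\delta_pc_{pijkl}$ and
$$\Theta_{ijkl}=\Big(-4\lambda_i+\tfrac73(\lambda_j+\lambda_k+\lambda_l)\Big)b_{ijkl}+6\big(g_{ij|kl}+g_{ik|jl}+g_{il|jk}\big).$$
Lemma 3 with $w=K_{ii'}$ gives $\|\delta c\|_K^2=x_1+2x_2+x_4+C_{11}$. One integration by parts gives
$$\begin{aligned}
\langle\delta c,\lambda_ib\rangle_K&=C_2+X_1+X_2,\\
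\langle\delta c,\lambda_jb\rangle_K&=C_{11}+2X_3,\\
\langle\delta c,g_{ij|kl}\rangle_K&=Y+X_2+X_3.
\end{aligned}$$
Expanding $\|\Theta\|_K^2$ directly, we obtain
$$\begin{aligned}
\|\delta c+\Theta\|_K^2={}&x_1+2x_2+x_4+C_{11}\\
&-8(C_2+X_1+X_2)+14(C_{11}+2X_3)+36(Y+X_2+X_3)\\
&+16Q_3-56Q_{21}+\tfrac{49}3(Q_{21}+2Q_{111})\\
&-144M_3+84(M_4+2M_5)+108(N_2+2T).
\end{aligned}\tag{11}$$

### 4.3. Rank two

Put
$$R_{ij}=\delta_p\delta_qb_{pqij},\qquad D_{ij}=\delta_p\big((\lambda_p+\lambda_i)a_{pij}\big),\qquad\Gamma_{ij}=a_{ikl}a_{jkl}.$$
We claim that
$$\begin{aligned}
\langle R,R\rangle_K={}&x_1+4x_2+3x_3+8x_4+4C_{11}+12X_3+5B+4W_0+2Q_{111},\\
\langle R,D\rangle_K={}&C_2+C_{11}+3X_1+8X_2+5X_3+4B+4Y+10W_2\\
&+4Q_{21}+3M_2+3M_3+4M_5,\\
\langle D,D\rangle_K={}&Q_3+2Q_{21}+Q_{111}+4M_2+4M_3+2M_4+10M_5\\
&+N_2+11T+2S_{31}+2S_{22},\\
\langle R,\Gamma\rangle_K={}&W_3+X_3+X_1+2W_0+2W_1+2B,\\
\langle D,\Gamma\rangle_K={}&2N_2+(M_3+M_4)+(M_1+M_2),\\
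\langle\Gamma,\Gamma\rangle_K={}&N_1.
\end{aligned}\tag{12}$$

The last line is the definition of $N_1$. The fourth and fifth lines are the product-rule expansions of
$$\mathbb E\big[b_{pqij}\,\partial_{pq}(K_{im}a_{mkl}a_{jkl})\big]\quad\text{and}\quad\mathbb E\big[(\lambda_p+\lambda_i)a_{pij}\,\partial_p(K_{im}a_{mkl}a_{jkl})\big].$$
For the first three lines, apply Lemma 3 with $w=K_{ii'}$.

**The product $\langle R,R\rangle_K$.** Group the terms by the derivatives falling on $\exp\Omega$, as in (6).

- With no such derivatives, the terms in which $w$ receives $0,1,2,3,4$ derivatives are $x_1$, $4x_2$, $2x_3+4x_4$, $4x_4$, $x_3$, respectively.
- Two derivatives give $4(C_{11}+2X_3+B)$.
- Three derivatives give $4(X_3+W_0)$.
- Four derivatives give $B+2Q_{111}$.

**The product $\langle R,D\rangle_K$.** Let $r$ be the index of the operator $\delta$ in $D$.

- If $r$ differentiates $b$, the terms sum to $\langle A,F+F'\rangle$, which is given in (10).
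- If $r$ differentiates $w$, they sum to
$$2\,\mathbb E[b_{pqij}\,\partial_{pq}(a_{ikl}K_{lm}a_{mkj})]=2(X_2+W_2+X_2+2W_2+2B+2W_2).$$
- If $r$ differentiates $\exp\Omega$, then by Table 1 they sum to
$$\langle2G+U,(F+F')^\tau\rangle=4Q_{21}+3M_2+3M_3+4M_5.$$

**The product $\langle D,D\rangle_K$.** Let $p,r$ be the indices of the two operators $\delta$, and set
$$L_{rpij}=\partial_r\big((\lambda_p+\lambda_i)a_{pij}\big)=(\lambda_p+\lambda_i)b_{rpij}+g_{rp|ij}+g_{ri|pj}.$$

- If neither $w$ nor $\exp\Omega$ is differentiated, we get
$$\mathbb E[\lambda_iL_{rpij}L_{prij}]=(Q_3+2Q_{21}+Q_{111})+2(2M_3+M_4+M_5)+(N_2+3T).$$
- If $w$ is differentiated once, we get
$$2\,\mathbb E[(\lambda_rg_{pi|rj}+\hat g_{pi|rj})L_{rpij}]=2(2M_5+2M_2+4T).$$
- If $w$ is differentiated twice, we get $4M_5$.
- If $\exp\Omega$ is differentiated, we get $\mathbb E[\lambda_i\lambda_p(\lambda_p+\lambda_i)^2a_{pij}^2]=2S_{31}+2S_{22}$.

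Adding the terms in each case proves (12).

## 5. The inequality at order seven

**Proposition 5.** *If $\mu$ is log-concave, then $\mathbb EP_7\ge720\,\mathbb E\operatorname{tr}K^7$.*

*Proof.* Since $K\succeq0$, the following four quantities are nonnegative:
$$\begin{aligned}
E_1&=3\,\big\|\operatorname{Sym}(2A+3G+40J+14U+123F-101F')\big\|^2,\\
E_2&=3\,\big\|\operatorname{Sym}(20G-6J+84U+66F+108F')\big\|^2,\\
E_3&=180\,\|\delta c+\Theta\|_K^2,\\
E_4&=228\,\|R+4D-4\Gamma\|_K^2.
\end{aligned}$$
Define $\rho$ by
$$12\big(\mathbb EP_7-720\,\mathbb E\operatorname{tr}K^7\big)=E_1+E_2+E_3+E_4+\rho.\tag{13}$$
Table 2 lists all coefficients in (13). The left side comes from Section 3. The columns $E_1,E_2$ come from (9), (10) and Table 1. The columns $E_3,E_4$ come from (11) and (12).

**Table 2.**

| | Left side | $E_1$ | $E_2$ | $E_3$ | $E_4$ | $\rho$ |
|---|---:|---:|---:|---:|---:|---:|
| $x_0$ | 12 | 12 | 0 | 0 | 0 | 0 |
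| $x_1$ | 504 | 84 | 0 | 180 | 228 | 12 |
| $x_2$ | 2520 | 1248 | 0 | 360 | 912 | 0 |
| $x_3$ | 1680 | 996 | 0 | 0 | 684 | 0 |
| $x_4$ | 2520 | 516 | 0 | 180 | 1824 | 0 |
| $C_2$ | 2520 | 1485 | 400 | −1440 | 1824 | 251 |
| $C_{11}$ | 5040 | −1098 | 800 | 2700 | 2736 | −98 |
| $X_1$ | 10080 | 4512 | 3360 | −1440 | 3648 | 0 |
| $X_2$ | 20160 | 2226 | 80 | 5040 | 14592 | −1778 |
| $X_3$ | 30240 | −1380 | 7600 | 11520 | 10032 | 2468 |
| $B$ | 15120 | 252 | 10080 | 0 | 4788 | 0 |
| $Y$ | 15120 | 4368 | −3024 | 6480 | 7296 | 0 |
| $W_0$ | 15120 | 7050 | 14816 | 0 | −2736 | −4010 |
| $W_1$ | 7560 | 1316 | 6048 | 0 | −3648 | 3844 |
| $W_2$ | 30240 | 14409 | −2324 | 0 | 18240 | −85 |
| $W_3$ | 5040 | 1840 | −204 | 0 | −1824 | 5228 |
| $Q_3$ | 10080 | 738 | 2640 | 2880 | 3648 | 174 |
| $Q_{21}$ | 30240 | 273 | 14320 | −7140 | 14592 | 8195 |
| $Q_{111}$ | 10080 | −588 | 5120 | 5880 | 4104 | −4436 |
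| $M_1$ | 15120 | 3444 | 11088 | 0 | −7296 | 7884 |
| $M_2$ | 60480 | −3442 | 44208 | 0 | 12768 | 6946 |
| $M_3$ | 60480 | 35934 | 31080 | −25920 | 12768 | 6618 |
| $M_4$ | 30240 | −11880 | 25248 | 15120 | 0 | 1752 |
| $M_5$ | 60480 | −15416 | 10848 | 30240 | 43776 | −8968 |
| $N_1$ | 15120 | 9840 | −792 | 0 | 3648 | 2424 |
| $N_2$ | 30240 | −4720 | −3348 | 19440 | −10944 | 29812 |
| $T$ | 60480 | 10240 | −8280 | 38880 | 40128 | −20488 |
| $S_4$ | 30240 | 15129 | 4356 | 0 | 0 | 10755 |
| $S_{31}$ | 60480 | −49692 | 28512 | 0 | 7296 | 74364 |
| $S_{22}$ | 30240 | 40459 | 20376 | 0 | 7296 | −37891 |
| $S_{211}$ | 30240 | −4444 | 37584 | 0 | 0 | −2900 |

It remains to show that $\rho\ge0$. Consider seven pairs of tensor fields $(u,u')$:

1. $\lambda_kc_{ijklp}$ and $v_{ij}$;
2. $\frac12(\lambda_i+\lambda_j-\lambda_k-\lambda_l)c_{ijklp}$ and $\frac12(v_{ij}-v_{kl})$;
3. $\sqrt3\operatorname{Sym}U$ and $\sqrt3\operatorname{Sym}F$;
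4. $(U-U^\tau)/\sqrt2$ and $(F-F^\tau)/\sqrt2$;
5. $(U-U^\tau)/\sqrt2$ and $(F'-(F')^\tau)/\sqrt2$;
6. $\sqrt{\lambda_i/2}\,(\lambda_j-\lambda_k)b_{ijkl}$ and $\sqrt{\lambda_i/2}\,(g_{ij|kl}-g_{ik|jl})$;
7. $\sqrt{\lambda_i}\,\lambda_kb_{ijkl}$ and $\sqrt{\lambda_i}\,g_{ij|kl}$.

For the $n$th pair, the following expression $\rho_n$ equals $\alpha\|u\|^2+\eta\langle u,u'\rangle+\gamma\|u'\|^2$, where $\alpha,\eta,\gamma$ are the displayed integer coefficients:
$$\begin{aligned}
\rho_1&=120\,C_2+690\,X_3+1002\,W_3,\\
\rho_2&=131(C_2-C_{11})-1778(X_2-X_3)+8282\cdot\tfrac12(W_3-W_0),\\
\rho_3&=1325(W_1+2W_0)+4834(M_1+2M_3)+4500(S_4+2S_{22}),\\
\rho_4&=519(W_1-W_0)+3050(M_1-M_3)+4500(S_4-S_{22}),\\
\rho_5&=2000(W_1-W_0)-6946(M_4-M_2)+6100(S_{22}-S_{211}),\\
\rho_6&=4436(Q_{21}-Q_{111})+8698(M_4-M_5)+20488(N_2-T),\\
\rho_7&=3759\,Q_{21}-270\,M_5+9324\,N_2.
\end{aligned}$$
In each line $\alpha,\gamma>0$ and $\eta^2\le4\alpha\gamma$. Hence every $\rho_n\ge0$.

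Comparison with the last column of Table 2 gives
$$\begin{aligned}
\rho=\sum_{n=1}^7\rho_n&+12x_1+33C_{11}+174Q_3+2424N_1\\
&+1755S_4+25873S_{31}+3200S_{211}\\
&+85(W_3-W_2)+48491(S_{31}-S_{22}).
\end{aligned}$$
The quantities $x_1,C_{11},Q_3,N_1,S_4,S_{31},S_{211}$ are nonnegative because $K\succeq0$. Finally,
$$W_3-W_2=\tfrac12\|v_{ij}-v_{ik}\|^2\ge0,\qquad S_{31}-S_{22}=\tfrac12\mathbb E\big[\lambda_i\lambda_j(\lambda_i-\lambda_j)^2a_{ijk}^2\big]\ge0.$$
Thus $\rho\ge0$, and (13) proves the proposition. ∎

## 6. Proof of Theorem 1

In this section repeated indices are not summed. Translate $\mu$ to have mean zero. Choose fixed orthonormal coordinates in which $\Sigma+tI$ is diagonal, with entries $s_1,\dots,s_d$.

Integration by parts gives $\mathbb E[x_iV_i]=1$ and $\mathbb EK_{ii}=\mathbb EV_i^2$, where $x_i$ now denotes the $i$th coordinate. By Cauchy–Schwarz,
$$\mathbb EK_{ii}\ge1/s_i.\tag{14}$$
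Since $K\succeq0$, Jensen's inequality in its spectral decomposition gives $(K^7)_{ii}\ge(K_{ii})^7$. A second application of Jensen's inequality yields
$$\mathbb E\operatorname{tr}K^7\ge\sum_i(\mathbb EK_{ii})^7\ge\operatorname{tr}\big[(\Sigma+tI)^{-7}\big].$$
Together with (3) and Proposition 5, this proves (1) for $m=7$.

Let $\Delta_m(t)$ be the left side of (1) minus its right side. Then $\Delta_m'=-\Delta_{m+1}$, and $\Delta_m(t)\to0$ as $t\to\infty$ by (5). Hence
$$\Delta_m(t)=\int_t^\infty\Delta_{m+1}(s)\,ds.\tag{15}$$
Downward induction gives $\Delta_m\ge0$ for $m=6,5,\dots,1$.

If $\mu$ is Gaussian, then $H(t)=-\frac12\log\det(\Sigma+tI)+\text{const}$, so equality holds in (1).

Conversely, suppose that $\Delta_m(t)=0$ for some $m\le7$ and $t>0$. By (15), $\Delta_7$ vanishes at some positive time. At that time (14) is an equality for every $i$, so $V_i=x_i/s_i$ and the evolved measure is Gaussian. Dividing its characteristic function by that of the noise shows that $\mu$ is Gaussian. ∎

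## 7. Proof of Theorem 2

The idea comes from the known sharp transition in the estimation error of good channel codes; see [MGS]. We need only Shannon's coding theorem for the Gaussian channel [CT, Chapter 9], in the following form.

*Let $P,N>0$ and $0<r<\frac12\log(1+P/N)$. There are codes in $\mathbb R^d$ with $\lceil\exp(dr)\rceil$ codewords, each of squared norm at most $dP$, whose decoding error probability under Gaussian noise of covariance $NI$ tends to zero as $d\to\infty$.*

Take $P=N=5$ and $r=\frac12\log1.9$. Let $\xi$ be the codeword of a uniformly random message, and let $\mu$ be its law. Let $Z$ be an independent standard Gaussian vector. Put
$$h_d(t)=-\frac2dH(t)-\log(2\pi)-1=\log t+\frac2d\,I(\xi;\xi+\sqrt tZ),$$
where $I(\cdot\,;\cdot)$ denotes mutual information.

The mutual information is at most $\log\lceil\exp(dr)\rceil$. For $t\le5$ it is at least $dr-o(d)$, by Fano's inequality and data processing. Therefore
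$$h_d(t)\to\log(1.9\,t)\qquad(t=3,4,5).$$
Gaussians maximize differential entropy under a second-moment constraint, so $h_d(6)\le\log11$. It follows that
$$\limsup_{d\to\infty}\big[h_d(6)-3h_d(5)+3h_d(4)-h_d(3)\big]\le\log\frac{11\cdot4^3}{1.9\cdot3\cdot5^3}=\log\frac{704}{712.5}<0.$$
For all large $d$, the mean value theorem for finite differences gives a time $t\in(3,6)$ with $h_d'''(t)<0$. Equivalently, $H'''(t)>0$, so (GCM$_3$) fails.

If this $\mu$ satisfied (GCM$_m$) for some $m>3$, repeated integration from $t$ to $\infty$, using (5), would give (GCM$_3$). Hence (GCM$_m$) fails for every $m\ge3$. ∎
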